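\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\be}{\boldsymbol e}
\newcommand{\boO}{\boldsymbol O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Parabolic dynamics without anisotropic Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

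\begin{abstract}
We give a short proof of the theorem of Giulietti and Liverani on the growth of
ergodic integrals for a flow along the stable foliation of an Anosov map of the
two-torus. We obtain it in its sharp form, with a bounded error, and for all
$\cC^{1+\alpha}$ observables. The idea is to follow each renormalization step by
a short average along the flow. This changes ergodic integrals only by
coboundaries, and the resulting operator on two-forms contracts ordinary H\"older
densities of zero mean. We also show that the solution of the cohomological
equation is always H\"older, and we shorten the proof of the companion theorem on
Lipschitz solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an Anosov diffeomorphism of $\bT^2=\bR^2/\bZ^2$ and let $\phi_t$ be a
flow whose orbits are the stable leaves of $F$. The map turns long orbit arcs into
short ones, so it renormalizes $\phi_t$ much as a geodesic flow renormalizes its
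horocycle flow. Giulietti and Liverani \cite{GL} used this model to relate the
spectral theory of hyperbolic maps to the ergodic integrals
\[
H_{x,t}(g)=\int_0^t g\circ\phi_s(x)\,ds .
\]
Their work addresses two problems.
\vskip.2cm
{\bf First question}: At what rate can $H_{x,t}(g)$ grow when $g$ is smooth?
\vskip.1cm
{\bf Second question}: If $H_{x,t}(g)=h\circ\phi_t(x)-h(x)$, how smooth is $h$?
\vskip.2cm
\noindent
Their main theorem \cite[Theorem 2.8]{GL} answers the first. For $F$ and $g$
smooth enough, finitely many distributions, the \emph{obstructions}, determine the
rate of growth, and $H_{x,t}(g)$ is bounded when they all vanish on $g$. The proof
lifts $F$ to the unit tangent bundle, uses the quasi-compactness of a weighted
transfer operator on the anisotropic Banach spaces of \cite{GoL}, and splits each
orbit arc into pieces of all scales with smooth cut-offs.

Baladi \cite{Ba} then showed, with dynamical determinants, that this operator has
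just one eigenvalue of modulus at least one. Combined with \cite{GL}, this says
that the invariant measure is the only obstruction. Two lighter arguments are
known for $\cC^1$ observables of zero average. Forni \cite{Fo} bounds $H_{x,t}(g)$
by $(\ln t)^2$ using closed currents, and Carrand \cite{Ca}, following an idea of
Ghazouani, bounds it by $\ln t$ using the Denjoy--Koksma inequality. Neither
argument gives boundedness, so neither recovers the whole theorem. Forni suggests
in \cite[Remark 1.6]{Fo} that boundedness may hold in the class $\cC^{1+\alpha}$.

We prove this directly, using from the theory of Anosov maps only the regularity
of the splitting and the topological conjugacy with a linear map. Write
$H_{x,t}(g)$ as the integral of a one-form along an orbit arc. Push the form
forward by a power of $F$, and then average it along the flow for a short time.
The average affects the integral only at the two ends of the arc, and both
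operations commute with the exterior derivative. On two-forms, that is on
densities, the push-forward smooths in the unstable direction and the average
smooths in the stable one. Their composition therefore behaves like the transfer
operator of an expanding map, and it contracts H\"older densities of zero mean.
Hence the renormalized one-forms are exponentially close to closed forms, whose
integrals can be read off from the linear model.

\begin{rem}
Several ingredients are borrowed. One-forms and the action on cohomology are the
tools of \cite{Fo}. The exterior derivative is used to compare transfer operators,
on anisotropic spaces of currents, in \cite[Section 5]{BKL} and \cite{Ga}. The
scheme of differentiating, proving that the renormalized derivative is small, and
integrating back up to a finite dimensional correction is that of Marmi, Moussa
and Yoccoz for interval exchanges \cite{MMY, MY}. Our contraction lemma is a
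variant of the exponential mixing of the SRB measure. We prove it by the classical
method of \cite{ITM}, and averages along stable leaves were used to study mixing
in \cite{Li}. What we add is to build the average along the flow into the
renormalization operator, so that the whole argument takes place in ordinary
H\"older spaces.
\end{rem}

Section \ref{sec:results} contains the hypotheses and the statements. Section
\ref{sec:growth} settles the first question and is the core of the paper. Section
\ref{sec:cob} is a complement on the second question.
\vskip.2cm
{\bf Notation.} The letter $C$ stands for constants that depend only on $F$, the
flow and the regularity exponents, and that may vary from line to line. Any other
dependence is shown by a subscript. Integrals over $\bT^2$ and the norm
$\|\cdot\|_1$ refer to Lebesgue measure.

\section{Definitions and main results}\label{sec:results}

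We work under the hypotheses of \cite[Section 2]{GL}. Let $0<\alpha<1$ and
$r>2+\alpha$.\footnote{The hypotheses remain true when $\alpha$ is decreased. Thus
$\alpha<1$ is no restriction, and in Theorem \ref{thm:main} the exponent may be as
small as one wishes.} The map $F$ is a $\cC^r$ diffeomorphism of $\bT^2$ with an
invariant $\cC^{1+\alpha}$ splitting $E^s\oplus E^u$ such that, for some
$\lambda>1$,
\[
\|DF^n|_{E^s}\|+\|DF^{-n}|_{E^u}\|\le C\lambda^{-n},\qquad n\ge0 .
\]
The flow is generated by a nowhere vanishing $\cC^{1+\alpha}$ vector field
$V\in E^s$ with $\|V\|\in\cC^r$. We write $DF^nV=\nu_n\,V\circ F^n$ and assume
$\nu_1>0$.

By the Franks--Manning theorem \cite[Theorem 18.6.1]{KH} there are a hyperbolic
matrix $A\in GL(2,\bZ)$ and a homeomorphism $\Phi$ of $\bT^2$, homotopic to the
identity, with $\Phi\circ F=A\circ\Phi$. Let $A\be=\varrho\,\be$, where $\be$ is a
unit stable eigenvector. Then $|\varrho|=e^{-\htop}<1$, with $\htop$ the
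topological entropy of $F$. Since $\Phi$ sends the orbits of the flow to the lines
in the irrational direction $\be$, the flow is minimal.

\begin{thm}\label{thm:main}
The flow has a unique invariant probability measure $\mu$. For each
$g\in\cC^{1+\alpha}(\bT^2)$ there is a continuous function $h$, with
$\|h\|_\infty\le C\|g\|_{\cC^{1+\alpha}}$, such that
\begin{equation}\label{eq:main}
H_{x,t}(g)=\mu(g)\,t+h\circ\phi_t(x)-h(x),\qquad x\in\bT^2,\ t\in\bR .
\end{equation}
\end{thm}

This answers the first question completely: $\mu$ is the only obstruction. The
statement in \cite{GL}, however, is phrased in terms of a particular list of
distributions, and to recover it literally we must recall how the list is defined.
Nothing in the rest of this section enters the proof of Theorem \ref{thm:main}.

Let $\cL_Fg=(g/\nu_1)\circ F^{-1}$ and $\widehat V=V/\|V\|$. Let $\Omega$ be the
set of unit vectors $(x,v)$ in the half of a stable cone field that contains
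$\widehat V$, let $\pi(x,v)=x$, and let $\bF$ be the map induced by $F$ on unit
vectors. The operator
\[
\cL_\bF\bg(x,v)=\frac{\|D_xF^{-1}v\|\,\|V(x)\|}{\|V(F^{-1}x)\|}\;
\bg\circ\bF^{-1}(x,v)
\]
satisfies $\cL_\bF^n(g\circ\pi)(x,\widehat V(x))=\cL_F^ng(x)$. Take an integer
$p\ge1$ and $q>0$ with $p+q\le r-1$. The space $\cB^{p,q}$ is the completion of the
smooth functions on $\Omega$ for $\|\bg\|_{p,q}=\sup|\int_W\vf\,\partial^m\bg|$.
Here $W$ ranges over a family of short curves, lifted to $\Omega$, which includes
all orbit arcs of a certain length; $|m|\le p$; and $\vf$ has compact support in
$W$ and $\cC^{q+|m|}$ norm at most one. Keeping only $m=0$ and orbit arcs, and using
a partition of unity, we get for $\vf$ supported in $[0,T]$
\begin{equation}\label{eq:leaf}
\Big|\int\vf(t)\,\bg\big(\phi_tx,\widehat V(\phi_tx)\big)\,dt\Big|
\le C_T\|\vf\|_{\cC^{r-1}(\bR)}\|\bg\|_{p,q}.
\end{equation}
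The definition of the obstructions presupposes the following result of Gou\"ezel
and Liverani \cite[Proposition 4.4, Theorems 5.1 and 6.4]{GoL}.
\begin{itemize}
\item[(S)] The operator $\cL_\bF$ is bounded on $\cB^{p,q}$, with essential
spectral radius at most $e^{\htop}\lambda^{-\min\{p,q\}}$. The number $e^{\htop}$
is a simple eigenvalue, and the rest of the spectrum lies in a strictly smaller
disc.
\end{itemize}
List the eigenvalues beyond this bound by decreasing modulus,
$\rho_1=e^{\htop},\rho_2,\dots$, and put $\alpha_k=\ln|\rho_k|/\htop$. The
obstructions attached to $\rho_k$ are a basis of the space of distributions
$g\mapsto\boO(g\circ\pi)$, where $\boO$ ranges over the generalized eigenspace of
the dual operator for $\rho_k$. They are numbered $O_1,O_2,\dots$ following the
order of the eigenvalues.

\begin{cor}[{\cite[Theorem 2.8]{GL}}]\label{cor:GL}
Let $r$ be large enough to allow $e^{\htop}\lambda^{-\min\{p,q\}}<1$, and let
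$O_1,\dots,O_{N_1}$ be the obstructions attached to the eigenvalues of modulus at
least one. There is $\delta>0$ with the following property. Let $g\in\cC^r$, and
suppose that the first of these obstructions not to vanish on $g$ is attached to
$\rho_k$. Then, for all $x$ and all $t>0$,
\[
\Big|H_{x,t}(g)-t^{\alpha_k}\sum_{j}(\ln t)^j\,\hat\ell_{k,j}(x,t)\Big|\le
\begin{cases}C\,t^{\alpha_k-\delta}\|g\|_{\cC^r}&\text{if }\alpha_k>0,\\
C\,\|g\|_{\cC^r}&\text{if }\alpha_k=0,\end{cases}
\]
with bounded coefficients $\hat\ell_{k,j}$. In fact one can take
$\hat\ell_{1,0}=\mu(g)$ and all the other coefficients equal to zero.\footnote{In
\cite{GL} the range of $j\geq0$ is limited in terms of the multiplicity of $\rho_k$.
With our coefficients the range is immaterial.} Moreover
$|H_{x,t}(g)|\le C\|g\|_{\cC^r}$ as soon as $O_1(g)=0$.
\end{cor}

Our last statement concerns the second question.

\begin{thm}\label{thm:reg}\
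\begin{enumerate}
\item[(a)] In Theorem \ref{thm:main} one can take $h$ H\"older continuous, with an
exponent that does not depend on $g$.
\item[(b)] Let $M\ge1$ bound the norm of $\cL_F$ on $\cC^{1+\alpha}$, and put
$\rho_*=(M\|DF\|_\infty^{1+\alpha})^{-1/\alpha}$. Let $r$ be large enough to allow
$e^{\htop}\lambda^{-\min\{p,q\}}<\rho_*$. If $g\in\cC^r$ is annihilated by the
finitely many obstructions attached to eigenvalues of modulus at least $\rho_*$,
then $g=\langle V,\nabla h\rangle$ with $h\in\cC^1$.
\end{enumerate}
\end{thm}

Part (a) was obtained in \cite[Section 5.2]{GL}, with an explicit exponent, for a
family of small perturbations of a linear map; compare also \cite[Remark 2.4]{Ba}.
Part (b) gives the Lipschitz theorem \cite[Theorem 2.12]{GL} with one transfer
operator instead of three. Unlike Theorem \ref{thm:main} and part (a), it relies
on (S) in an essential way.

\section{Growth of the ergodic integrals}\label{sec:growth}

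Fix a small $\ve>0$ and a large even integer $N$, both to be chosen in Lemma
\ref{lem:key}. Put $G=F^N$, which preserves the orientation of $\bT^2$, and let
$\kappa(s)=\ve^{-2}\max\{\ve-|s|,0\}$, a probability density. On differential forms
define
\[
G_*=(G^{-1})^*,\qquad \Pi=\int\kappa(s)\,\phi_s^*\,ds,\qquad P=\Pi\,G_* .
\]
We identify a two-form $\psi\,dx_1\wedge dx_2$ with its density $\psi$, so that
\begin{equation}\label{eq:dens}
G_*\psi=\det DG^{-1}\cdot\psi\circ G^{-1},\qquad
\Pi\psi=\int\kappa(s)\det D\phi_s\cdot\psi\circ\phi_s\,ds .
\end{equation}
On densities both operators are positive and preserve the integral. The one
substantial estimate we need is the following.

\begin{lem}\label{lem:key}
One can choose $\ve$, $N$ and $\theta\in(0,1)$ so that
\[
\|P^n\psi\|_{\cC^\alpha}\le C\theta^n\|\psi\|_{\cC^\alpha},\qquad n\ge0,
\]
for every density $\psi\in\cC^\alpha$ with $\int_{\bT^2}\psi=0$.
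\end{lem}

We first deduce the theorem from it, and prove it in Section \ref{sub:key}. By
linearity we may take all functions to be real.

\subsection{Proof of the main theorem}\label{sub:main}
Since the flow is only $\cC^{1+\alpha}$, we take exterior derivatives in the weak
sense. For a continuous one-form $\beta$ and a continuous density $\psi$, the
equation $d\beta=\psi$ means that $\int\beta\wedge df=\int f\psi$ for all
$f\in\cC^1(\bT^2)$. By a change of variables, $d$ commutes with pull-backs by
orientation preserving $\cC^1$ diffeomorphisms. By Fubini's theorem it commutes
with $P$.

A density $\psi$ of zero mean has an explicit primitive. Setting
$\psi^\circ(x_2)=\int_0^1\psi(s,x_2)\,ds$, the one-form
\[
B\psi=\Big(\int_0^{x_1}\big[\psi(s,x_2)-\psi^\circ(x_2)\big]ds\Big)dx_2
-\Big(\int_0^{x_2}\psi^\circ(s)\,ds\Big)dx_1
\]
is periodic, and it satisfies $dB\psi=\psi$ and
$\|B\psi\|_{\cC^\alpha}\le C\|\psi\|_{\cC^\alpha}$.

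Let $\gamma$ be the orbit arc from $x$ to $y=\phi_t(x)$. For a function $w$ on
$\bT^2$ write $\Delta_\gamma w=w(y)-w(x)$. Lift $\gamma$ to an arc in $\bR^2$ from
$\tilde x$ to $\tilde y$, and lift $\Phi$ to $\mathrm{id}+\xi$ with $\xi$
continuous and periodic. The image of the lifted arc is parallel to $\be$, so we
can define its signed length $\sigma(\gamma)$ by
\begin{equation}\label{eq:sigma}
\tilde y-\tilde x+\Delta_\gamma\xi=\sigma(\gamma)\,\be .
\end{equation}
The conjugacy equation gives $\sigma(F\gamma)=\varrho\,\sigma(\gamma)$.

\begin{lem}\label{lem:arcs}
Let $\beta$ and $\zeta$ be continuous one-forms with $d\zeta=0$. There are
continuous functions $w',w''$ and a number $c$ such that, for every orbit arc
$\gamma$,
\[
\int_\gamma\beta=\int_\gamma\Pi\beta+\Delta_\gamma w',\qquad
\int_\gamma\zeta=c\,\sigma(\gamma)+\Delta_\gamma w'' .
\]
Moreover $\|w'\|_\infty\le C\|\beta\|_\infty$ and
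$|c|+\|w''\|_\infty\le C\|\zeta\|_\infty$.
\end{lem}

\begin{proof}
The arcs $\phi_s\gamma$ and $\gamma$ differ only at their ends:
\[
\int_\gamma\phi_s^*\beta-\int_\gamma\beta=H_{y,s}(\beta(V))-H_{x,s}(\beta(V)).
\]
So we take $w'(x)=-\int\kappa(s)H_{x,s}(\beta(V))\,ds$.

Next, $\zeta=\langle m,dx\rangle+du$, where $m\in\bR^2$ is the mean of the
coefficients of $\zeta$, $u\in\cC^1(\bT^2)$ and $u(0)=0$. This is standard for
smooth closed forms and follows for continuous ones by mollification. Clearly
$\|m\|+\|u\|_{\cC^1}\le C\|\zeta\|_\infty$. By \eqref{eq:sigma} we can take
$c=\langle m,\be\rangle$ and $w''=u-\langle m,\xi\rangle$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The one-form $\beta_0=g\,\|V\|^{-2}\langle V,dx\rangle$ is $\cC^{1+\alpha}$, and
$H_{x,t}(g)=\int_\gamma\beta_0$. The density $\psi=d\beta_0$ is $\cC^\alpha$ and
has zero mean. For $n\ge0$ define
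\[
\beta_{n+1}=BP^{n+1}\psi,\qquad \zeta_n=P\beta_n-\beta_{n+1}.
\]
Then $d\beta_n=P^n\psi$ for all $n\geq 0$, so each $\zeta_n$ is closed. Lemma
\ref{lem:key} gives
\begin{equation}\label{eq:small}
\|\beta_n\|_{\cC^\alpha}+\|\zeta_n\|_\infty\le C\theta^n\|g\|_{\cC^{1+\alpha}} .
\end{equation}
Put $\gamma_n=G^n\gamma$. Applying Lemma \ref{lem:arcs} to $G_*\beta_n$ and
$\zeta_n$, and using $\Pi G_*\beta_n=\beta_{n+1}+\zeta_n$, we obtain
\begin{equation}\label{eq:step}
\int_{\gamma_n}\beta_n=\int_{\gamma_{n+1}}G_*\beta_n
=\int_{\gamma_{n+1}}\beta_{n+1}+c_n\,\sigma(\gamma_{n+1})+\Delta_{\gamma_{n+1}}w_n .
\end{equation}
Here $c_n$ and $w_n=w_n'+w_n''$ do not depend on $\gamma$, and
$|c_n|+\|w_n\|_\infty\le C\theta^n\|g\|_{\cC^{1+\alpha}}$. The arcs $\gamma_n$
shrink, so $\int_{\gamma_n}\beta_n\to0$. Summing \eqref{eq:step} over $n$ yields
\begin{equation}\label{eq:sum}
H_{x,t}(g)=c(g)\,\sigma(\gamma)+\Delta_\gamma h_g,
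\end{equation}
where
\[
c(g)=\sum_{n\ge0}c_n\varrho^{N(n+1)},\qquad h_g=\sum_{n\ge0}w_n\circ G^{n+1}.
\]
The function $h_g$ is continuous, and
$|c(g)|+\|h_g\|_\infty\le C\|g\|_{\cC^{1+\alpha}}$.

For the constant function $\one$, equation \eqref{eq:sum} reads
\begin{equation}\label{eq:time}
t=c(\one)\,\sigma(\gamma)+\Delta_\gamma h_\one .
\end{equation}
As $h_\one$ is bounded and $t$ is arbitrary, $c(\one)\ne0$. Eliminating
$\sigma(\gamma)$ we find $H_{x,t}(g)=\bar g\,t+\Delta_\gamma h$, with
$\bar g=c(g)/c(\one)$ and $h=h_g-\bar g\,h_\one$. Integrating in $x$ against any
invariant probability measure $\mu$ gives $\mu(g)=\bar g$. This proves both the
uniqueness of $\mu$ and \eqref{eq:main}.
\end{proof}

\subsection{Contraction of densities}\label{sub:key}
Write $[\psi]=\sup_{x\ne y}|\psi(x)-\psi(y)|/\dist(x,y)^\alpha$.

\begin{proof}[{\bf Proof of Lemma \ref{lem:key}}]
\emph{Step 1: $P$ improves the H\"older constant.} In this step $C$ does not depend
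on $N$. Local first integrals of the two $\cC^{1+\alpha}$ line fields provide
$\cC^{1+\alpha}$ charts $(a,b)$ in which $b$ is constant along $E^s$ and $a$ is
constant along $E^u$. In such a chart $V=v(a,b)\,\partial_a$ with $v\in\cC^\alpha$,
and we may assume $v>0$. Fix finitely many of these charts, each defined on a
neighbourhood of $[-2,2]^2$, whose inner squares $(-1,1)^2$ cover $\bT^2$. Choose
$\ve$ so small that, for $|s|\le\ve$, the flow $\phi_s$ keeps each inner square
inside the corresponding $(-2,2)^2$.

The flow goes from $(a,b)$ to $(a',b)$ in time $S=\int_a^{a'}v(z,b)^{-1}dz$.
Substituting $s=S$ in \eqref{eq:dens} we get, on an inner square,
\[
P\psi(a,b)=\int_{-2}^2\Gamma(a,a',b)\,J_N(a',b)\,\psi\big(F^{-N}(a',b)\big)\,da' ,
\]
where $J_N=\det DF^{-N}>0$ and $\Gamma=\kappa(S)\,(\det D\phi_S)(a,b)/v(a',b)$. The
kernel $\Gamma$ does not depend on $N$. It is $\cC^\alpha$ because $S$ and $v$ are
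$\cC^\alpha$, $\kappa$ is Lipschitz, and
$\det D_x\phi_s=\exp\int_0^s\operatorname{div}V(\phi_zx)\,dz$ is Lipschitz in $s$
and $\cC^\alpha$ in $x$.

The points $(a',b)$ and $(a',\bar b)$ lie on one unstable segment, hence
\begin{equation}\label{eq:contract}
\dist\big(F^{-i}(a',b),F^{-i}(a',\bar b)\big)\le C\lambda^{-i}|b-\bar b|,
\qquad i\ge0 .
\end{equation}
Since $\ln J_N=\sum_{i<N}\ln|\det DF^{-1}|\circ F^{-i}$, it follows that
$J_N(a',b)\le CJ_N(a',\bar b)$. Integrating over $(a',\bar b)\in[-2,2]^2$ gives
\begin{equation}\label{eq:mass}
\int_{-2}^2J_N(a',b)\,da'\le C\int_{\bT^2}J_N=C .
\end{equation}
Now take $x=(a,b)$ and $\bar x=(\bar a,\bar b)$ in the same inner square. In the
formula for $P\psi$ we first vary the factor $\psi\circ F^{-N}$, using
\eqref{eq:contract} and \eqref{eq:mass}, and then the $\cC^\alpha$ factor
$\Gamma J_N$. This yields
\[
|P\psi(x)-P\psi(\bar x)|\le
\big(C\lambda^{-\alpha N}[\psi]+C_N\|\psi\|_\infty\big)\dist(x,\bar x)^\alpha .
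\]
The same bound holds for points that share no inner square, because their distance
is bounded below and $\|P\psi\|_\infty\le C_N\|\psi\|_\infty$.

Fix an even $N$ with $C\lambda^{-\alpha N}\le\frac14$. Averaging $|\psi|$ over a
square of side $l<1$ centred at its maximum shows that
$\|\psi\|_\infty\le l^\alpha[\psi]+l^{-2}\|\psi\|_1$. Taking $l$ small, we get
$[P\psi]\le\frac12[\psi]+K\|\psi\|_1$ for some constant $K$. Since
$\|P\psi\|_1\le\|\psi\|_1$, iteration gives
\begin{equation}\label{eq:LY}
[P^n\psi]\le2^{-n}[\psi]+2K\|\psi\|_1 .
\end{equation}

\emph{Step 2: $P$ spreads positivity.} Let $f\ge0$ be continuous and suppose that
$U=\{f>0\}$ is not empty. We claim that $P^mf>0$ everywhere for all large $m$. By
\eqref{eq:dens}, $\Pi f(x)>0$ whenever the arc $I_x=\{\phi_s(x):|s|<\ve\}$ meets
$U$. In particular $\Pi$ never shrinks the set where a nonnegative continuous
density is positive, and so $G_*P^{m-1}f>0$ on $G^mU$. Therefore $P^mf(x)>0$
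whenever $G^{-m}I_x$ meets $U$. The length of this orbit arc tends to infinity with
$m$, uniformly in $x$. By minimality finitely many of the sets $\phi_tU$ cover
$\bT^2$, so every long enough orbit arc meets $U$. The claim follows.

\emph{Step 3: conclusion.} Let $\cK=\{\psi:\int\psi=0,\ [\psi]\le1\}$. Each
$\psi\in\cK$ vanishes somewhere, so $\|\psi\|_\infty\le1$ and $\cK$ is compact in
$\cC^0$. By \eqref{eq:LY}, $P^n\cK\subset(1+2K)\cK$ for all $n$.

Given $\psi\in\cK$, let $f$ be a uniform limit point of the sequence $P^n\psi$. The
norms $\|P^n\psi\|_1$ do not increase, so $\|P^mf\|_1=\lim_n\|P^n\psi\|_1$ for every
$m\ge0$. Suppose that $f\ne0$. As $\int f=0$, its positive and negative parts
$f_\pm$ are both nonzero, and Step 2 gives, for large $m$,
\[
\|P^mf\|_1<\|P^mf_+\|_1+\|P^mf_-\|_1=\|f\|_1 ,
\]
a contradiction. Hence $\|P^n\psi\|_1$ decreases to zero, and by Dini's theorem it
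does so uniformly on $\cK$. Applying \eqref{eq:LY} to $P^n\psi$, we find an $n$ such
that
\[
[P^{2n}\psi]\le2^{-n}(1+2K)+2K\|P^n\psi\|_1\le\tfrac12
\qquad\text{for all }\psi\in\cK .
\]
On densities of zero mean $[\,\cdot\,]$ is equivalent to the $\cC^\alpha$ norm, so
the lemma follows by iteration.
\end{proof}

\subsection{Identification of the first obstruction}
Theorem \ref{thm:main} is now proved. To translate it into the language of
\cite{GL} we only have to recognize $\mu$ in the distribution $O_1$.

\begin{proof}[{\bf Proof of Corollary \ref{cor:GL}}]
Fix $x$ and a smooth $\vf\ge0$ that is supported in $[0,3]$ and equal to $1$ on
$[1,2]$. Put $E_n(g)=\int\vf(t)\,\cL_F^ng(\phi_tx)\,dt$. Since $O_1$ comes from the
simple dominant eigenvalue, \eqref{eq:leaf} shows that
$e^{-n\htop}E_n(g)\to c_*O_1(g)$, with $c_*$ independent of $g$.

Let $\gamma$ be the arc from $\phi_1(x)$ to $\phi_2(x)$. Then $\sigma(\gamma)\ne0$
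because $\Phi$ is injective. The number $E_n(\one)$ is at least the flow time of
the arc $F^{-n}\gamma$, which by \eqref{eq:time} equals
$c(\one)\varrho^{-n}\sigma(\gamma)+O(1)$. Hence $c_*O_1(\one)\ne0$. On the other
hand, \eqref{eq:main} gives
\[
\cL_F^n\big(g-\mu(g)\big)(\phi_tx)=\frac d{dt}\,h(F^{-n}\phi_tx),
\]
so an integration by parts shows that $E_n(g-\mu(g))$ is bounded in $n$. Thus
$O_1(g-\mu(g))=0$, that is, $O_1$ is a nonzero multiple of $\mu$.

Theorem \ref{thm:main} and the trivial estimate for $t\le1$ give
\[
|H_{x,t}(g)-\mu(g)t|\le C\min\{1,t\}\|g\|_{\cC^r}\le C\,t^s\|g\|_{\cC^r},
\qquad t>0,\ 0\le s\le1 .
\]
If $k=1$ then $\alpha_k=1$, and if $k>1$ then $\mu(g)=0$. All the assertions follow
by taking for $\delta$ the smallest positive $\alpha_k$.
\end{proof}

\section{Regularity of the coboundary}\label{sec:cob}

\subsection{H\"older solutions}
The series that defines $h_g$ converges in a better norm than the one used so far.

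\begin{proof}[{\bf Proof of Theorem \ref{thm:reg}(a)}]
The conjugacy $\Phi$ is H\"older continuous \cite[Theorem 19.1.2]{KH}, and hence so
is $\xi$. By \eqref{eq:small} and the formulae for $w'$ and $w''$ in Lemma
\ref{lem:arcs}, we have $\|w_n\|_{\cC^\eta}\le C\theta^n\|g\|_{\cC^{1+\alpha}}$ for
all small $\eta>0$. If in addition $\theta\|DG\|_\infty^\eta<1$, then
$h_g=\sum_nw_n\circ G^{n+1}$ converges in $\cC^\eta$. The same holds for $h_\one$,
and so $h\in\cC^\eta$.
\end{proof}

\subsection{Differentiable solutions}
We use the approximate solutions of \cite{GL}. There they are differentiated
explicitly, which brings in two further transfer operators. The possibility of
interpolating is mentioned in \cite{GL} in connection with H\"older exponents. We
show that interpolation against a crude $\cC^{1+\alpha}$ bound makes the
differentiation unnecessary.

\begin{proof}[{\bf Proof of Theorem \ref{thm:reg}(b)}]
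By hypothesis, the spectral projections of $g\circ\pi$ for the eigenvalues of
modulus at least $\rho_*$ vanish. By (S) there is $\rho<\rho_*<1$ with
$\|\cL_\bF^n(g\circ\pi)\|_{p,q}\le C_g\rho^n$. Put $g_n=\cL_F^ng$. For $\vf$
supported in $[0,T]$, \eqref{eq:leaf} gives
\begin{equation}\label{eq:fast}
\Big|\int\vf(t)\,g_n(\phi_tx)\,dt\Big|\le C_{g,T}\|\vf\|_{\cC^{r-1}}\rho^n .
\end{equation}
Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on
$[1,\infty)$, and define
\[
h_n(x)=-\int_0^\infty\chi(t)\,g_n(\phi_tF^nx)\,dt .
\]
Integrating by parts and using $\nu_n\cdot g_n\circ F^n=g$, we get
\[
\langle V,\nabla h_n\rangle(x)=g(x)+\nu_n(x)\int\chi'(t)\,g_n(\phi_tF^nx)\,dt ,
\]
which tends to $g$ uniformly by \eqref{eq:fast}. It remains to show that $h_n$
converges in $\cC^1$.

Let $\tau(x,t)=\int_0^t\nu_1(\phi_sx)\,ds$, so that
$F(\phi_tx)=\phi_{\tau(x,t)}(Fx)$. This change of time gives
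$h_{n+1}-h_n=u_n\circ F^n$, where
\[
u_n(x)=\int\big[\chi(t)-\chi(\tau(x,t))\big]\,g_n(\phi_tx)\,dt .
\]
The bracket vanishes for $t$ outside a fixed compact subset of $(0,\infty)$. It is
uniformly $\cC^{r-1}$ in $t$, because the stable leaves are uniformly $\cC^r$ and
$\|V\|\in\cC^r$. Hence $\|u_n\|_\infty\le C_g\rho^n$ by \eqref{eq:fast}. The bracket
is also uniformly $\cC^{1+\alpha}$ in $x$, so
$\|u_n\|_{\cC^{1+\alpha}}\le C\|g_n\|_{\cC^{1+\alpha}}\le C_gM^n$. The interpolation
inequality for H\"older norms now gives
\[
\|u_n\circ F^n\|_{\cC^1}\le C\,\|DF\|_\infty^n\,
\|u_n\|_\infty^{\frac\alpha{1+\alpha}}\|u_n\|_{\cC^{1+\alpha}}^{\frac1{1+\alpha}}
\le C_g\Big(\frac\rho{\rho_*}\Big)^{\frac{n\alpha}{1+\alpha}} ,
\]
and the right hand side is summable.
\end{proof}

\end{document}
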